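\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bx}{\mathbf x}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\err}{\mathfrak e}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Optimal and time-uniform error bounds for the two-scale sampler of local free energy minimisers}
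\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-scale sampler of Leclerc and Monmarché explores the local minimisers of a free energy by coupling $N$ particles with a macroscopic variable moving at speed $\eps$. It is known to converge to a Langevin process on bounded time intervals when $N\to\infty$ and then $\eps\to0$. We prove error bounds which hold for all $N$ and $\eps\le 1$ simultaneously. For pairwise interactions, the pathwise error on the macroscopic variable is of order $\eps+1/N$, which is optimal. For general energies the optimal order in $\eps$ is $1/2$, and it becomes $1$ with one more derivative. Under a confinement condition, which is automatic for bounded features, the same bounds hold in law uniformly in time, and also for mean transition times. In particular, these times are bounded independently of the number of particles.
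\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.} Let $\cH(\rho)=\int\rho\ln\rho$ and let
\[
\cF(\rho)=\cE_0(\rho)-\tfrac12|\rho(\varphi)|^2+\cH(\rho),\qquad \rho\in\mathcal P_2(\R^d),
\]
where the energy $\cE_0$ is convex or weakly concave and $\varphi:\R^d\to\R^m$ is a feature map. The quadratic term may create several local minimisers. The usual system of $N$ mean-field particles then needs a time exponential in $N$ to travel between them. To remove this obstruction, Leclerc and Monmarché~\cite{LM} replace the quadratic interaction by a coupling with a slow variable $\Theta_t\in\R^m$, whose temperature does not depend on $N$.

They justify this algorithm by two successive limits, both in probability and on bounded time intervals: $N\to\infty$ at fixed speed $\eps$ \cite[Theorem~1]{LM}, then $\eps\to0$ \cite[Theorem~3]{LM}. When $\varphi$ is linear, the second limit holds in $L^2$ at rate $\sqrt{\eps\ln(1/\eps)}$ \cite[Proposition~8 and Remark~2]{LM}. These results do not say how $N$ should be chosen given $\eps$, nor which distribution is sampled in the long run. The independence of transition times from $N$ is illustrated numerically.

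We address these questions under the assumptions of~\cite{LM}, with the admissible concavity of $\cE_0$ doubled, which brings it to the sharp threshold. No relation between $N$ and $\eps$ is needed. For pairwise interactions, which include all the examples of~\cite{LM}, the error on $\Theta$ is $O(\eps+1/N)$. With a confinement condition, this also bounds the sampling bias and the error on mean transition times. One might expect order one in $\eps$ for every energy allowed in~\cite{LM}. We show that this is false, and that the optimal order in that class is $1/2$.

\paragraph{Related literature.} For slow--fast diffusions, the classical orders are $1/2$ pathwise and $1$ in law. They are usually obtained with a Poisson equation~\cite{PV,RX}, and time-uniform versions are given in~\cite{CDGOS,XZ}. The sampler is close to temperature-accelerated molecular dynamics, studied in~\cite{Pepin,SVE}. These works concern a fast variable of fixed dimension, whereas ours has dimension $dN$. Della Noce and Vaes~\cite{DNV} track the number of fast particles in another multiscale sampler, where they are autonomous Ornstein--Uhlenbeck processes. Aleksian and Ottobre~\cite{AO} average a fast McKean--Vlasov process that interacts through its unconditional law, which leads to a different limit.

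We rely on a defective log-Sobolev inequality (LSI) for mean-field Gibbs measures. Such inequalities were proved by Chen, Ren and Wang~\cite{CRW} for convex energies, and beyond convexity by Monmarché~\cite{M} and S.~Wang~\cite{SW}. We prove the version that fits the assumptions of~\cite{LM}, using the leave-one-out argument of~\cite{CRW}, the conditional laws of~\cite{SW} and Marton's coupling~\cite{Marton}. Our Lemma~\ref{lem:quenched} is a Rényi-type bound for a Langevin dynamics with a moving target. Bounds of this kind, for prescribed targets satisfying a tight LSI, appear in~\cite{XZZ}.

\paragraph{Organisation.} Section~\ref{sec:sampler} recalls the algorithm, Section~\ref{sec:idea} explains the main idea, and Section~\ref{sec:not} fixes notation. The results are stated and discussed in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\subsection{The sampler and its limit}\label{sec:sampler}

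Fix $\beta>0$ and write $\pi_{\bx}=\frac1N\sum_i\delta_{x_i}$. On the time scale of the slow variable, the sampler is
\begin{equation}\label{eq:sampler}
\left\{\begin{aligned}
\dd X^i_t&=-\eps^{-1}\big[D\cE_0(\pi_t,X^i_t)-\Theta_t\cdot\na\varphi(X^i_t)\big]\dd t+\sqrt{2/\eps}\,\dd B^i_t,\qquad 1\le i\le N,\\
\dd\Theta_t&=\big(\pi_t(\varphi)-\Theta_t\big)\dd t+\sqrt{2/\beta}\,\dd B_t,
\end{aligned}\right.
\end{equation}
with $\pi_t=\pi_{\bX_t}$ and independent Brownian motions. We allow $N=\infty$, in which case $\pi_t$ is the law of $X^1_t$ given $B$. This is the system studied in \cite[Theorem~3]{LM}. Set
\[
\cF_\theta(\rho)=\cE_0(\rho)-\theta\cdot\rho(\varphi)+\cH(\rho),\qquad \omega(\theta)=\tfrac12|\theta|^2+\inf\cF_\theta .
\]
Under our assumptions $\cF_\theta$ has a unique minimiser $\mu_\theta$, and $\na\omega(\theta)=\theta-\mu_\theta(\varphi)$. The local minimisers of $\cF$ are among the $\mu_\theta$. The target dynamics is $\mu_{\Theta^0_t}$, where
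\[
\dd\Theta^0_t=-\na\omega(\Theta^0_t)\dd t+\sqrt{2/\beta}\,\dd B_t,\qquad\Theta^0_0=\Theta_0 .
\]
Its equilibrium, when there is one, is $\nu_\beta\propto e^{-\beta\omega}$.

\subsection{Freezing at the final time}\label{sec:idea}

The following formal computation is only a guide to the proof. Take $N=\infty$. For any $\theta$, the Polyak--Łojasiewicz inequality for $\cF_\theta$, with constant $\lambda_\theta$, gives as in~\cite{LM}
\[
\eps\,\partial_s\cF_\theta(\pi_s)\le-\lambda_\theta\big(\cF_\theta(\pi_s)-\inf\cF_\theta\big)+C|\Theta_s-\theta|^2 .
\]
This holds path by path. To estimate $\pi_t$ we may therefore take the final value $\theta=\Theta_t$ on the whole interval $[0,t]$. This yields $\cW_2^2(\pi_t,\mu_{\Theta_t})=O(\eps)$ without a logarithm. The constant only involves $1/\lambda_{\Theta_t}$, which has all moments, so no truncation is needed.

For finite $N$, $\Theta_t$ depends on the noise of the particles. A change of measure makes it independent of that noise, at a cost of order one, whereas the deviations of $\pi_t$ have speed $N$. Hypercontractivity then replaces the differential inequality. Finally, a corrector removes the part of the drift error that is linear in $\pi_t-\mu_{\Theta_t}$, which squares the rate.

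\subsection{Definitions and notation}\label{sec:not}

We write $\cW_p$ for Wasserstein distances, $\cH(\cdot|\cdot)$ and $\cI(\cdot|\cdot)$ for the relative entropy and Fisher information, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The total variation norm is normalised so that Pinsker's inequality reads $\|\nu-\mu\|_{TV}^2\le2\cH(\nu|\mu)$. For functions on $\R^d$, $|f|_*=\sup_x|f(x)|/(1+|x|)$.

The linear derivative $U_\nu=\frac{\delta\cE_0}{\delta m}(\nu,\cdot)$ is defined by $U_\nu(0)=0$ and
\[
\cE_0(\nu)-\cE_0(\nu')=\int_0^1(\nu-\nu')\big(U_{t\nu+(1-t)\nu'}\big)\dd t
\]
for measures of finite energy. When $U_\nu$ is $\mathcal C^1$, $D\cE_0(\nu,\cdot)=\na U_\nu$. We call $\cE_0$ \emph{pairwise} if $\cE_0(\rho)=\rho(V)+\frac12\rho^{\otimes2}(W)$ with $V,W$ of class $\mathcal C^1$ and $W$ symmetric. Finally,
\[
r_N=N^{-1/2}\ \ (d\le3),\qquad r_N=N^{-1/2}\ln(2+N)\ \ (d=4),\qquad r_N=N^{-2/d}\ \ (d\ge5),
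\]
and $r_\infty=0$. By \cite[Theorem~1]{FG}, $\E\cW_2^2(\pi_{\bY},\mu)\le C_d\,\mu(|x|^6)^{1/3}r_N$ when $\bY\sim\mu^{\otimes N}$.

\section{Theoretical results}\label{sec:results}

\subsection{Joint averaging and mean-field limit}

The next two assumptions are in force throughout.

\begin{assumption}\label{A1}
The energy $\cE_0$ is finite on compactly supported measures, $D\cE_0$ exists, and for some $L>0$ and all $x,y,\nu,\nu'$,
\[
(x-y)\cdot\big(D\cE_0(\nu,x)-D\cE_0(\nu,y)\big)\ge-L|x-y|^2,\qquad|D\cE_0(\nu,x)-D\cE_0(\nu',x)|\le L\cW_2(\nu,\nu').
\]
Both $\varphi$ and $\na\varphi$ are Lipschitz.
\end{assumption}

\begin{assumption}\label{A2}\
\begin{enumerate}
\item $\cE_0$ is weakly lower semicontinuous on sets with bounded second moment, and $\cE_0(\nu)\ge c_0\nu(|x|^2)-C_0$ with $c_0>0$.
\item For some $\eta\in[0,1/2)$, all $\nu,\nu'$ and all $t\in[0,1]$,
\[
\cE_0(t\nu+(1-t)\nu')\le t\cE_0(\nu)+(1-t)\cE_0(\nu')+t(1-t)\eta\|\nu-\nu'\|_{TV}^2 .
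\]
\item $U_\nu$ splits into a strongly convex, a bounded and a Lipschitz part, with constants independent of $\nu$.
\item $\varphi=(\varphi_\ell,\varphi_b)$ with $\varphi_\ell$ linear and $\varphi_b$ bounded. Either part may be absent.
\end{enumerate}
\end{assumption}

These are Assumptions~1 and~2 of~\cite{LM}, where $\eta<1/4$ is required. We have written the one-sided condition with the sign that makes the drift $-D\cE_0$ one-sided Lipschitz. It gives the well-posedness of~\eqref{eq:sampler}, see \cite[Proposition~4]{LM}. The next condition, a second-order expansion of the energy, is optional.

\begin{assumption}\label{A3}
There are symmetric $\mathcal C^1$ kernels $K_\nu$ with $K_\nu(0,\cdot)=0$ such that, for all $x,y,\rho,\nu$,
\[
|\na_xK_\nu(x,y)|\le L|y|,\qquad|K_\rho(x,y)-K_\nu(x,y)|\le L|x||y|\cW_2(\rho,\nu),
\]
\begin{equation}\label{eq:taylor}
\big|D\cE_0(\rho,x)-D\cE_0(\nu,x)-(\rho-\nu)(\na_xK_\nu(x,\cdot))\big|\le L\cW_2^2(\rho,\nu).
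\end{equation}
\end{assumption}

For pairwise energies this follows from Assumption~\ref{A1}, with $K(x,y)=W(x,y)-W(x,0)-W(0,y)+W(0,0)$, and the left-hand side of~\eqref{eq:taylor} vanishes. Our rate is
\[
\err=\begin{cases}
\eps+1/N&\text{if $\cE_0$ is pairwise,}\\
\eps+r_N&\text{if it is not, but Assumption~\ref{A3} holds,}\\
\sqrt{\eps+r_N}&\text{otherwise.}
\end{cases}
\]
Initial conditions are deterministic, with $|\Theta_0|^2+\pi_0(|x|^2)\le R_0$. Constants may depend on $\cE_0,\varphi,\beta,R_0$, but never on $\eps\in(0,1]$ or $N\in\{1,2,\dots,\infty\}$.

\begin{theorem}\label{thm:strong}
For all $T>0$ and $p\ge1$ there is $C$ such that
\begin{equation}\label{eq:strong}
\Big\|\sup_{t\le T}|\Theta_t-\Theta^0_t|\Big\|_p\le C\err
\end{equation}
and, for $t\le T$,
\begin{equation}\label{eq:W2}
\|\cW_2(\pi_t,\mu_{\Theta_t})\|_p+\|\cW_2(\pi_t,\mu_{\Theta^0_t})\|_p\le C\big(\sqrt{\eps+r_N}+(1+t/\eps)^{-2}\big).
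\end{equation}
\end{theorem}

Taking $N=\infty$ and conditioning on the initial state, we recover the convergence in \cite[Theorem~3]{LM}.

\subsection{Long-time behaviour}

Some confinement is now necessary: if $\cE_0(\rho)=\frac12\rho(|x|^2)$ and $\varphi(x)=2x$, then $e^{-\beta\omega}$ is not integrable. We require the gradient flow of $\cF$ to be dissipative.

\begin{assumption}\label{A4}
There are $c,C>0$ such that, for all finitely supported $\rho$,
\[
\rho\big(x\cdot D\cE_0(\rho,x)\big)\ge|\rho(\varphi_\ell)|^2+c\rho(|x|^2)-C .
\]
\end{assumption}

By~\eqref{eq:dissip} below, this always holds when $\varphi$ is bounded.

\begin{theorem}\label{thm:uniform}
Under Assumption~\ref{A4}, $\nu_\beta$ is well defined and there are $C,c>0$ such that, for all $t\ge0$,
\[
\cW_1(\Law\Theta_t,\Law\Theta^0_t)\le C\err,\qquad\cW_1(\Law\Theta_t,\nu_\beta)\le C(e^{-ct}+\err).
\]
The bound on the first term of~\eqref{eq:W2} holds for all $t\ge0$, and for every $1$-Lipschitz function $\Phi$ on $(\mathcal P_2(\R^d),\cW_2)$,
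\begin{equation}\label{eq:sampling}
\Big|\E\Phi(\pi_t)-\int\Phi(\mu_\theta)\nu_\beta(\dd\theta)\Big|\le C\big(e^{-ct}+\sqrt{\eps+r_N}\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:times}
Suppose that Assumption~\ref{A4} holds and $N<\infty$.
\begin{enumerate}
\item Let $\mathcal D\subset\R^m$ be the closure of a non-empty smooth bounded open set, and let $\tau,\tau^0$ be its hitting times by $\Theta,\Theta^0$. There are $C,c>0$ such that
\[
\PP(\tau>t)\le Ce^{-ct}\quad(t\ge0),\qquad|\E\tau-\E\tau^0|\le C\err .
\]
\item Let $\theta_*\in\R^m$, $\delta>0$ and $\tau_*=\inf\{t:\cW_2(\pi_t,\mu_{\theta_*})\le\delta\}$. There are $C,c>0$ such that $\PP(\tau_*>t)\le Ce^{-ct}$ for all $t\ge0$ whenever $\eps+r_N\le c$.
\end{enumerate}
\end{theorem}

Thus the empirical measure approaches each local minimiser of $\cF$ in a time bounded independently of $N$.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
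There are two models with $d=2$, $m=1$ and $\varphi$ linear, satisfying Assumptions~\ref{A1}, \ref{A2} and~\ref{A4}, and a constant $c>0$, with the following properties.
\begin{enumerate}
\item In the first, $\cE_0$ is pairwise, and for $N<\infty$, $\eps+1/N\le c$ and $t\ge1$,
\[
|\E\Theta_t-\E\Theta^0_t|\ge c(\eps+1/N),\qquad\E\inf_\theta\cW_2(\pi_t,\mu_\theta)\ge c\sqrt{\eps+1/N}.
\]
\item In the second, $\cE_0$ is convex, $N=\infty$, and $|\E\Theta_1-\E\Theta^0_1|\ge c\sqrt\eps$ along a sequence $\eps\to0$.
\end{enumerate}
\end{theorem}

So the order of $\err$ in $\eps$ is optimal in each of the three classes, both pathwise and in law, and so is its order in $N$ in the pairwise class. The bound~\eqref{eq:W2} is optimal in $\eps$. It is also optimal in $N$ for $d\ge5$, since $N$ atoms cannot approximate a bounded density better than $N^{-1/d}$. We do not determine the best order in $N$ in~\eqref{eq:strong} for non-pairwise energies, and we do not track the dependence on $\beta$.

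\subsection{Examples}

The energies of \cite[Section~2.3]{LM} are pairwise, so Theorem~\ref{thm:strong} gives the rate $\eps+1/N$ with no additional hypothesis. The three models simulated in \cite[Section~3]{LM} also satisfy Assumption~\ref{A4}. For the Gaussian interaction, $\varphi$ is bounded. For the double-well and multi-well potentials, $\cE_0(\rho)=\sigma^{-2}\rho(V_1)$ and $\varphi(x)=x/\sigma$, with $xV_1'(x)\ge1.01x^2-C$.

The threshold $1/2$ cannot be increased. Let $\eta>1/2$, $d=1$ and $\cE_0(\rho)=\frac12\rho(x^2)-\eta\rho(f)^2$ with $f(x)=\tanh(ax)$. By symmetry, a unique minimiser of $\cF_0$ would be the standard Gaussian law $\gamma$. But the second variation of $\cF_0$ along $(1+tf)\gamma$ is $\gamma(f^2)-2\eta\gamma(f^2)^2$, which is negative for large $a$. Hence $\mu_0$ is not even defined.

\section{Proofs}\label{sec:proofs}

Unless stated otherwise, $N<\infty$. Set $\bar r=1/N$ if $\cE_0$ is pairwise and $\bar r=r_N$ otherwise, and let
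\[
h=\eps+\bar r,\qquad s_t=\sqrt h+(1+t/\eps)^{-2}.
\]
Thus $\err=h$ under Assumption~\ref{A3} and $\err=\sqrt h$ otherwise. We also write
\[
M_t=\pi_t(|x|^2),\qquad b_t=\pi_t(\varphi)-\Theta_t,\qquad\xi_t=(\pi_t-\mu_{\Theta_t})(\varphi)=b_t+\na\omega(\Theta_t).
\]
The symbol $\Lambda=\Lambda(\theta)$ stands for $Ce^{C|\theta|}$, where $C\ge1$ may change from line to line. A deterministic quantity is $O(a)$ if it is bounded by $\Lambda a$. A random one is $O_p(a)$ if its $L^p$ norm is at most $C_pa$ for every $p<\infty$. Estimates on the process are uniform over $t\in[0,T]$, and over all $t\ge0$ under Assumption~\ref{A4}.

We use the following standard facts.
\begin{itemize}
\item An LSI implies Gaussian concentration and Talagrand's inequality, and these tensorise~\cite{BGL}.
\item The weighted Pinsker inequality~\cite{BV} states that $|(\rho-\mu)(f)|^2\le2\big(1+\ln\mu(e^{f^2})\big)\cH(\rho|\mu)$.
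\item Let $P_t$ be the Langevin semigroup of $\mu\propto e^{-U}$, where $U$ is $\mathcal C^1$ and $U+\kappa|x|^2$ is convex, $\kappa\ge1$. For $t\le1$, the Harnack inequality $(P_tf(x))^2\le e^{C\kappa|x-y|^2/t}P_tf^2(y)$ and the bound $|\na P_tf|^2\le C\kappa t^{-1}P_tf^2$ hold with a universal $C$~\cite{FYW,BGL}. Integrating the first in $y$ and using Jensen's inequality,
\begin{equation}\label{eq:harnack}
|P_tf(x)|\le\exp\big(C\kappa\,\mu(|x-\cdot|^2)\big)\|f\|_{L^2(\mu)},\qquad t\ge1 .
\end{equation}
\item If moreover $\cH(\cdot|\mu)\le a\,\cI(\cdot|\mu)+a'$, then $\|P_t\|_{L^2(\mu)\to L^4(\mu)}\le e^{a'}$ for $t\ge Ca$ (Gross's theorem, \cite[Section~5.2]{BGL}).
\end{itemize}

\subsection{Preliminary estimates}

Let $\Gamma_\theta(\nu)\propto\exp(-U_\nu+\theta\cdot\varphi)$. Assumption~\ref{A1} gives
\begin{equation}\label{eq:bil}
|(\rho-\rho')(U_\nu-U_{\nu'})|\le L\cW_2(\rho,\rho')\cW_2(\nu,\nu').
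\end{equation}
Letting $t\to0$ in Assumption~\ref{A2}.2, then symmetrising, we get for measures of finite energy
\begin{equation}\label{eq:tan}
\begin{gathered}
\cE_0(\nu)\ge\cE_0(\nu')+(\nu-\nu')(U_{\nu'})-\eta\|\nu-\nu'\|_{TV}^2,\\
(\nu-\nu')(U_\nu-U_{\nu'})\ge-2\eta\|\nu-\nu'\|_{TV}^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:mu}
For all $\theta,\nu$, $\cH(\cdot|\Gamma_\theta(\nu))\le\Lambda\,\cI(\cdot|\Gamma_\theta(\nu))$. The functional $\cF_\theta$ has a unique minimiser $\mu_\theta$, which is the only fixed point of $\Gamma_\theta$ with finite free energy. Moreover $\mu_\theta(e^{|x|^2/\Lambda})\le2$, $\na\omega(\theta)=\theta-\mu_\theta(\varphi)$, and for all $\psi$,
\begin{equation}\label{eq:lip}
|\na\omega(\psi)-\na\omega(\theta)|\le C(1+|\theta|)|\psi-\theta|,\qquad\cW_2(\mu_\psi,\mu_\theta)\le\Lambda(\theta)|\psi-\theta| .
\end{equation}
\end{lemma}

\begin{proof}
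As in \cite[Proposition~2]{LM}, a minimiser $\mu_\theta$ exists by coercivity and semicontinuity. Also, $\Gamma_\theta(\nu)$ has a density between $e^{-C(1+|\theta|)}$ and $e^{C(1+|\theta|)}$ with respect to a log-Lipschitz perturbation of a strongly log-concave law. The latter satisfies an LSI with a uniform constant. The Holley--Stroock lemma gives the first claim. Gaussian concentration and Jensen's inequality give a point $x_0$, depending on $\theta$ and $\nu$, such that
\begin{equation}\label{eq:subg}
\Gamma_\theta(\nu)\Big(\exp\frac{|x-x_0|^2}{C(1+|\theta|)}\Big)\le2 .
\end{equation}
Let $\rho$ be $\Gamma_\theta(\mu_\theta)$ conditioned on a large ball. Minimality of $\mu_\theta$ on the segment towards $\rho$ and convexity of $\cH$ give $\cH(\mu_\theta|\Gamma_\theta(\mu_\theta))\le\cH(\rho|\Gamma_\theta(\mu_\theta))$. So $\mu_\theta$ is a fixed point. For any fixed point $\mu$ with finite free energy, \eqref{eq:tan} and Pinsker's inequality give
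\[
\cF_\theta(\rho)-\cF_\theta(\mu)\ge(1-2\eta)\cH(\rho|\mu)\qquad\text{for all }\rho,
\]
whence uniqueness. Taking $\rho=\mu_\psi$ and using $\cF_\psi(\mu_\psi)\le\cF_\psi(\mu_\theta)$,
\[
(1-2\eta)\cH(\mu_\psi|\mu_\theta)\le(\psi-\theta)\cdot(\mu_\psi-\mu_\theta)(\varphi).
\]
By~\eqref{eq:subg} and the weighted Pinsker inequality, $|(\mu_\psi-\mu_\theta)(\varphi)|^2\le C(1+|\theta|)\cH(\mu_\psi|\mu_\theta)$. These two bounds and Talagrand's inequality prove~\eqref{eq:lip}. The formula for $\na\omega$ holds because $-\mu_\theta(\varphi)$ is a continuous supergradient of the concave function $\inf\cF_\theta$. Finally $\cW_2(\mu_\theta,\mu_0)\le C|\theta|$, so that $|x_0|\le\Lambda$ in~\eqref{eq:subg} when $\nu=\mu_\theta$.
\end{proof}

The next lemma is a variant, for unbounded kernels, of an estimate of Jabin and Wang~\cite{JW}.

\begin{lemma}\label{lem:Vstat}
If $k$ is measurable, $|k(x,y)|\le(1+|x|)(1+|y|)$ and $\bY\sim\mu_\theta^{\otimes N}$, then
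\[
\E\exp\big(N|(\pi_{\bY}-\mu_\theta)^{\otimes2}(k)|/\Lambda\big)\le2 .
\]
\end{lemma}

\begin{proof}
Up to a factor $\Lambda$, we may assume that $k$ is centred in each variable. Let $\Sigma=\sum_{i,j}k(Y_i,Y_j)$ and $S=\sum_i(1+|Y_i|)^2$. Since $\E e^{S/\Lambda}\le2^N$, we have $\|S\|_p\le\Lambda(N+p)$. Clearly $|\Sigma|\le NS$, and the diagonal of $\Sigma$ is bounded by $S$. For the off-diagonal part, apply decoupling \cite[Theorem~3.1.1]{dlPG}, then symmetrisation and Khintchine's inequality in each index. Its $L^p$ norm is at most $Cp\|S\|_p$. Hence $\|\Sigma\|_p\le\Lambda\min(p,N)(N+p)\le\Lambda Np$ for all $p\ge2$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:mom}
For every $a>0$,
\[
\sup_{s\in[t,t+1]}e^{a|\Theta_s|}=O_p(1),\qquad M_t=O_p(1),\qquad\sup_{s\in[t,t+1]}M_s=O_p\big(1+(N\eps)^{-1/2}\big).
\]
Under Assumption~\ref{A4}, with constants independent of $R_0$,
\begin{equation}\label{eq:drift}
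\E(M_t+|\Theta_t|^2)\le Ce^{-ct}(M_0+|\Theta_0|^2)+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be finitely supported, $U=U_\rho$, $|x|\ge1$ and $e=x/|x|$. Assumption~\ref{A1} gives $e\cdot\na U(x)\ge U(x)-U(x-e)-L/2$. The convex part $U_c$ of $U$ satisfies $U_c(x)-U_c(x-e)\ge(U_c(x)-U_c(0))/|x|$. Hence $x\cdot\na U(x)\ge U(x)-C(1+|x|)$. For $|x|\le1$ this follows directly from Assumption~\ref{A1}. Also, \eqref{eq:tan} with $(\nu,\nu')=(\delta_0,\rho)$ gives $\rho(U)\ge\cE_0(\rho)-C$. Therefore
\begin{equation}\label{eq:dissip}
\rho\big(x\cdot D\cE_0(\rho,x)\big)\ge c\rho(|x|^2)-C .
\end{equation}
By Itô's formula, for a local martingale $\mathsf N$ with $\dd\langle\mathsf N\rangle_t=8(N\eps)^{-1}M_t\dd t$,
\begin{equation}\label{eq:M}
\dd M_t\le\eps^{-1}\big(-cM_t+C(1+|\Theta_t|^2)\big)\dd t+\dd\mathsf N_t .
\end{equation}

Split $\Theta=(\Theta_\ell,\Theta_b)$ like $\varphi$, and let $G=1+\eps M+|\Theta_\ell|^2+a_0|\Theta_b|^2$ with $a_0\ge1$. Its drift and the rate of its quadratic variation are at most $CG$. So for every $a$, the process $\exp\big(ae^{-C(s-t)}\sqrt{G_s}-C_a(s-t)\big)$, $s\ge t$, is a supermartingale. The maximal inequality gives the first bound for $t\le T$.

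Under Assumption~\ref{A4}, since $x\cdot\na\varphi_\ell=\varphi_\ell$, half the drift of $G$ is at most
\[
-cM-|\Theta_\ell-\pi(\varphi_\ell)|^2-a_0|\Theta_b|^2+C|\Theta_b|\sqrt M+Ca_0(1+|\Theta_b|).
\]
For large $a_0$, and with new constants, this is at most $C-c(M+|\Theta|^2)$. The drift of $G$ is then at most $C-cG$, and that of $e^{a\sqrt G}$ is at most $C_a-e^{a\sqrt G}$. This makes the first bound uniform in $t$, and gives $\E G_t\le e^{-ct}G_0+C$. With~\eqref{eq:M}, we get~\eqref{eq:drift}.

Next, \eqref{eq:M} implies $\eps\,\partial_t\E M_t^p\le-c_p\E M_t^p+C_p(1+\E|\Theta_t|^{2p})$, which gives the second bound. Solving~\eqref{eq:M} and integrating by parts, on $[t,t+1]$,
\[
\sup M\le M_t+C(1+\sup|\Theta|^2)+2\sup|\mathsf N-\mathsf N_t| .
\]
The Burkholder--Davis--Gundy inequality gives the third bound.
\end{proof}

In particular, $\Lambda(\Theta_t)$ and $b_t$ are $O_p(1)$, and $\Theta_t-\Theta_s=O_p(\sqrt{t-s})$ for $0\le t-s\le1$.

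\subsection{The frozen Gibbs measure}

Let $\mu^N_\theta\propto\exp\big(-N\cE_0(\pi_{\bx})+N\theta\cdot\pi_{\bx}(\varphi)\big)$ be the equilibrium of the particles when $\Theta\equiv\theta$.

\begin{proposition}\label{prop:gibbs}
There is $p_0>1$, depending only on $\eta$, such that for all $f\ge0$ and all laws $q$ on $\R^{dN}$,
\begin{align}
\mu^N_\theta(f)&\le e^{\Lambda N\bar r}\big(\mu_\theta^{\otimes N}(f^{p_0})\big)^{1/p_0},\label{eq:renyi}\\
\cH(q|\mu^N_\theta)&\le\Lambda\big(\cI(q|\mu^N_\theta)+N\bar r\big).\label{eq:dlsi}
\end{align}
\end{proposition}

\begin{proof}
Write $\mu=\mu_\theta$ and $\cB(\rho)=\cE_0(\rho)-\cE_0(\mu)-(\rho-\mu)(U_\mu)$. Then $\mu_\theta^N=\mathcal Z^{-1}e^{-N\cB(\pi_{\bx})}\mu^{\otimes N}$, and $|\cB(\rho)|\le L\cW_2^2(\rho,\mu)$ by~\eqref{eq:bil}.

\emph{Step 1: a coupling.} Let $\bX\sim q$ with $\mathsf H=\cH(q|\mu^{\otimes N})/N<\infty$. Let $q_k$ be the law of $X_k$ given $X_1,\dots,X_{k-1}$, and set
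\[
v^2=\frac1N\sum_k\E\|q_k-\mu\|_{TV}^2\le\frac2N\sum_k\E\cH(q_k|\mu)=2\mathsf H .
\]
Following~\cite{Marton}, draw $(X_k,Y_k)$ successively from a maximal coupling of $q_k$ and $\mu$, so that $\bY\sim\mu^{\otimes N}$. We have $\|\pi_{\bX}-\pi_{\bY}\|_{TV}\le\frac2N\sum_k\mathbf 1_{X_k\ne Y_k}$. This sum differs from $\frac1N\sum_k\|q_k-\mu\|_{TV}$ by a martingale of variance at most $1/N$. Thus
\[
\E\|\pi_{\bX}-\pi_{\bY}\|_{TV}^2\le(v+N^{-1/2})^2 .
\]
We claim that, for each fixed $a>0$,
\begin{gather}
-\eta v^2-a\mathsf H-\Lambda\bar r\le\E\cB(\pi_{\bX})\le\Lambda(\mathsf H+\bar r),\label{eq:S1}\\
\E(\pi_{\bX}-\mu)(U_{\pi_{\bX}}-U_\mu)\ge-2\eta v^2-a\mathsf H-\Lambda\bar r.\label{eq:S2}
\end{gather}
Indeed, \eqref{eq:tan} applied to $\pi_{\bX}$ and $\pi_{\bY}$ gives
\begin{align*}
\cB(\pi_{\bX})&\ge-\eta\|\pi_{\bX}-\pi_{\bY}\|_{TV}^2+T_1+T_2,\\
(\pi_{\bX}-\mu)(U_{\pi_{\bX}}-U_\mu)&\ge-2\eta\|\pi_{\bX}-\pi_{\bY}\|_{TV}^2+T_2+T_3,
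\end{align*}
where $T_1=\cB(\pi_{\bY})$, $T_2=(\pi_{\bX}-\pi_{\bY})(U_{\pi_{\bY}}-U_\mu)$ and $T_3=(\pi_{\bY}-\mu)(U_{\pi_{\bX}}-U_\mu)$. We have $\E\cW_2^2(\pi_{\bY},\mu)\le\Lambda r_N$. Talagrand's inequality for $\mu^{\otimes N}$ then gives $\E\cW_2^2(\pi_{\bX},\mu)\le\Lambda(\mathsf H+r_N)$. By~\eqref{eq:bil}, $\E|T_j|\le\Lambda(r_N+\sqrt{r_N\mathsf H})$, which proves the claim with $r_N$ in place of $\bar r$.

In the pairwise case we may therefore assume that $N$ exceeds any prescribed $\Lambda$. Let $\bar W$ be the kernel $K$ centred under $\mu$ in each variable, so that $\cB(\rho)=\frac12\rho^{\otimes2}(\bar W)$. The upper bound in~\eqref{eq:S1} follows from Lemma~\ref{lem:Vstat} and the entropy inequality. The $T_j$ are linear combinations of $\pi_{\bY}^{\otimes2}(\bar W)$, whose mean is $O(1/N)$, and of $\pi_{\bX}(g)$, where $g=\frac1N\sum_k\bar W(\cdot,Y_k)$.

Let $\bar q=\frac1N\sum_kq_k$. In the double sum $\E(\pi_{\bX}-\bar q)(g)$, the off-diagonal terms vanish, as one sees by conditioning on the steps before the larger index. The diagonal terms contribute $O((1+\mathsf H)/N)$. Moreover $\E\cH(\bar q|\mu)\le\mathsf H$, and $g(x)$ is an average of independent centred sub-Gaussian variables. The entropy inequality and Jensen's inequality give, for $N\ge\Lambda$,
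\[
\pm\E\bar q(g)\le a\mathsf H+a\ln\mu\big(\E e^{\pm g/a}\big)\le a\mathsf H+a\ln\mu\big(e^{\Lambda(1+|x|^2)/N}\big)\le a\mathsf H+\Lambda/N .
\]
Since $a$ is arbitrary, the claim follows.

\emph{Step 2: proof of~\eqref{eq:renyi}.} Fix $\eta'\in(2\eta,1)$. By~\eqref{eq:S1}, $-\E\cB(\pi_{\bX})\le\eta'\mathsf H+\Lambda\bar r$ for all $q$. The Gibbs variational principle gives $\mu^{\otimes N}(e^{-N\cB/\eta'})\le e^{\Lambda N\bar r}$. By Jensen's inequality, $\ln\mathcal Z\ge-N\E\cB(\pi_{\bY})\ge-\Lambda N\bar r$. Hence $|\ln\mathcal Z|\le\Lambda N\bar r$, and Hölder's inequality gives~\eqref{eq:renyi} with $p_0=1/(1-\eta')$.

\emph{Step 3: proof of~\eqref{eq:dlsi}.} By density, take $q=f^2\mu^N_\theta$ with $f\in\mathcal C_c^\infty$, and set $\mathsf I=\cI(q|\mu^N_\theta)/N$. Integration by parts and~\eqref{eq:dissip} give
\[
c\,\E\pi_{\bX}(|x|^2)-\Lambda\le N^{-1}\E\big[\bX\cdot\na\ln f^2(\bX)\big]\le\big(\mathsf I\,\E\pi_{\bX}(|x|^2)\big)^{1/2}.
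\]
Consequently $\frac1N\sum_i\E w_i^2\le\Lambda(1+\mathsf I)$, where $w_i=\cW_2(\delta_{X_i},\mu)$.

Let $q^i$ be the law of $X_i$ given all the other coordinates. Let $\pi^i=\pi_{\bX}+(\mu-\delta_{X_i})/N$, which does not depend on $X_i$, and $\gamma_i=\Gamma_\theta(\pi^i)$. Set
\[
\mathsf a=\frac1N\sum_i\E\cH(q^i|\gamma_i),\qquad\mathsf b=\frac1N\sum_i\E\cH(\mu|\gamma_i).
\]
Since $\cW_2^2(\pi^i,\pi_{\bX})\le w_i^2/N$, the LSI for $\gamma_i$ yields
\[
\mathsf a\le\Lambda\Big(\mathsf I+\frac1N\sum_i\E|D\cE_0(\pi_{\bX},X_i)-D\cE_0(\pi^i,X_i)|^2\Big)\le\Lambda(\mathsf I+1/N).
\]
On the other hand,
\[
\cH(q^i|\gamma_i)=\cH(q^i|\mu)+\cH(\mu|\gamma_i)+(q^i-\mu)(U_{\pi^i}-U_\mu).
\]
In the expectation of the last term we may replace $q^i$ by $\delta_{X_i}$. Replacing then $\pi^i$ by $\pi_{\bX}$ costs at most $Lw_i^2/\sqrt N$, and at most $Lw_i^2/N$ in the pairwise case. Since $q_i$ is a conditional expectation of $q^i$, we have $\frac1N\sum_i\E\cH(q^i|\mu)\ge\mathsf H$. Averaging over $i$ and using~\eqref{eq:S2},
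\[
\mathsf a\ge(1-a)\mathsf H+\mathsf b-2\eta v^2-\Lambda\bar r(1+\mathsf I).
\]
Jensen's inequality, the triangle inequality through $\gamma_i$ and Pinsker's inequality give $v\le\sqrt{2\mathsf a}+\sqrt{2\mathsf b}$. Together with $v^2\le2\mathsf H$, this implies
\[
2\eta v^2\le2\eta\mathsf H+2\eta\big(\sqrt{\mathsf a}+\sqrt{\mathsf b}\big)^2\le2\eta\mathsf H+\mathsf b+\frac{2\eta}{1-2\eta}\,\mathsf a .
\]
Choosing $a<1-2\eta$, we obtain $\mathsf H\le\Lambda(\mathsf I+\bar r)$. Since $\cH(q|\mu^N_\theta)=N\mathsf H+N\E\cB(\pi_{\bX})+\ln\mathcal Z$, the upper bound in~\eqref{eq:S1} gives~\eqref{eq:dlsi}.
\end{proof}

\subsection{Tracking the equilibrium}

We first prescribe the path of the slow variable. Let $\mathsf k(u)=(1+u)^{-4}$.

\begin{lemma}\label{lem:quenched}
Let $t\ge1$, let $\vartheta:[0,t]\to\R^m$ be continuous and deterministic, and set $\theta=\vartheta_t$. Let $\bX$ solve the first line of~\eqref{eq:sampler} with $\eps=1$, $\Theta=\vartheta$ and $\bX_0=\bx$. Then, with $p_1=4p_0$, for all $f\ge0$,
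\[
\E f(\bX_t)\le e^{N\ell}\big(\mu_\theta^{\otimes N}(f^{p_1})\big)^{1/p_1},
\]
where
\[
\ell=\Lambda(\theta)\Big(\bar r+\int_0^t\mathsf k(t-s)|\vartheta_s-\theta|^2\dd s+\mathsf k(t)\big(1+\pi_{\bx}(|x|^2)\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $P_s$ be the Langevin semigroup of $\mu^N_\theta$. In this proof, $L^2$ and $L^4$ refer to this measure. By~\eqref{eq:dlsi} and Gross's theorem, $\|P_S\|_{L^2\to L^4}\le e^{\Lambda N\bar r}$ for some $S\in[1,\Lambda]$. By Assumption~\ref{A1}, \eqref{eq:harnack} applies with $\kappa=C(1+|\theta|)$. Also $\mu^N_\theta(|\cdot|^2)\le\Lambda N$, by~\eqref{eq:renyi} with $f=e^{|\cdot|^2/\Lambda}$.

Cut $[0,t]$ into consecutive intervals $J_0,\dots,J_n$, with $1\le|J_0|<S+1$ and $|J_k|=S$ for $k\ge1$. Let $q_k$ be the law of $\bX$ at the end of $J_k$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the transition operator of $\bX$ over $J_k$ maps $f\ge0$ to a function bounded by
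\[
e^{G_k}(P_{|J_k|}f^2)^{1/2},\qquad G_k=CN\int_{J_k}|\vartheta_s-\theta|^2\dd s .
\]
We show by induction that $q_k(f)\le e^{l_k}\|f\|_{L^4}$ for all $f\ge0$. By~\eqref{eq:harnack}, this holds for $k=0$ with $l_0=G_0+\Lambda(N+|\bx|^2)$. For $k\ge1$, Jensen's inequality gives
\[
q_k(f)\le e^{G_k}q_{k-1}(P_Sf^2)^{1/2}\le e^{G_k+l_{k-1}/2}\|P_Sf^2\|_{L^4}^{1/2}\le e^{G_k+l_{k-1}/2+\Lambda N\bar r}\|f\|_{L^4}.
\]
Hence
\[
l_n\le\sum_k2^{k-n}G_k+\Lambda N\bar r+2^{-n}\Lambda(N+|\bx|^2).
\]
For $s\in J_k$ we have $2^{k-n}\le4\cdot2^{-(t-s)/S}\le CS^4\mathsf k(t-s)$. We conclude by applying~\eqref{eq:renyi} to $f^4$.
\end{proof}

\begin{proposition}\label{prop:track}
Let $f_\theta$ and $k_\theta$ be jointly measurable, with $|f_\theta|_*\le\Lambda(\theta)$ and $|k_\theta(x,y)|\le\Lambda(\theta)(1+|x|)(1+|y|)$. Then
\[
(\pi_t-\mu_{\Theta_t})(f_{\Theta_t})=O_p(s_t),\quad(\pi_t-\mu_{\Theta_t})^{\otimes2}(k_{\Theta_t})=O_p(s_t^2),\quad\cW_2(\pi_t,\mu_{\Theta_t})=O_p(s_t+\sqrt{r_N}).
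\]
\end{proposition}

\begin{proof}
For $t\le\eps$ we have $s_t\ge1/4$, and Lemma~\ref{lem:mom} suffices. Let $t\ge\eps$. We show that, for any measurable $\Psi\ge0$,
\begin{equation}\label{eq:transfer}
\sup_\theta\mu_\theta^{\otimes N}\big(e^{\Psi(\theta,\cdot)}\big)\le2\quad\Longrightarrow\quad\Psi(\Theta_t,\bX_t)=O_p(Ns_t^2).
\end{equation}
Let $t_0=(t-1)_+$. On the space of paths over $[0,t]$, let $\QQ$ be the law of the system in which the drift of $\Theta$ is switched off after $t_0$. Both systems are well posed and do not explode. So $\PP$ and $\QQ$ are equivalent and, under $\PP$,
\[
\ln\frac{\dd\PP}{\dd\QQ}=\sqrt{\beta/2}\int_{t_0}^tb_s\cdot\dd B_s+\frac\beta4\int_{t_0}^t|b_s|^2\dd s=O_p(1).
\]
Under $\QQ$, condition on the past up to $t_0$ and on the whole path of $\Theta$. The particles are then driven by independent Brownian motions after $t_0$. After a time change, Lemma~\ref{lem:quenched} applies to $f=e^{\Psi(\Theta_t,\cdot)/p_1}$, with
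\[
\ell=\Lambda(\Theta_t)\Big(\bar r+\frac1\eps\int_{t_0}^t\mathsf k\Big(\frac{t-s}\eps\Big)|\Theta_s-\Theta_t|^2\dd s+\mathsf k\Big(\frac{t-t_0}\eps\Big)(1+M_{t_0})\Big).
\]
Therefore
\[
\E_{\PP}\exp\Big(\frac{\Psi(\Theta_t,\bX_t)}{p_1}-N\ell-\ln\frac{\dd\PP}{\dd\QQ}\Big)=\E_{\QQ}\exp\Big(\frac{\Psi(\Theta_t,\bX_t)}{p_1}-N\ell\Big)\le2 .
\]
The positive part of the first exponent is thus $O_p(1)$. Under $\PP$, Lemma~\ref{lem:mom} and $\int_0^\infty u\,\mathsf k(u)\dd u<\infty$ give $\ell=O_p(s_t^2)$. As $Ns_t^2\ge1$, \eqref{eq:transfer} follows.

Lemma~\ref{lem:Vstat}, \eqref{eq:transfer} and $\Lambda(\Theta_t)=O_p(1)$ give the second estimate. The first is the case $k=f\otimes f$. For the third, $\bx\mapsto\cW_2(\pi_{\bx},\mu_\theta)$ is $N^{-1/2}$-Lipschitz, and its mean $\mathsf m_\theta$ under $\mu_\theta^{\otimes N}$ is $O(\sqrt{r_N})$. By Gaussian concentration, \eqref{eq:transfer} applies to $\Psi=N(\cW_2(\pi_{\bx},\mu_\theta)-\mathsf m_\theta)_+^2/\Lambda$.
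\end{proof}

\subsection{The corrector}

Under Assumption~\ref{A3}, define
\[
\mathcal L_\theta=\Delta-\na(U_{\mu_\theta}-\theta\cdot\varphi)\cdot\na,\qquad\mathsf K_\theta g(x)=\Cov_{\mu_\theta}\big(K_{\mu_\theta}(x,\cdot),g\big).
\]
The frozen flow, linearised at $\mu_\theta$, acts on test functions by $(I+\mathsf K_\theta)\mathcal L_\theta$. We invert the two factors in turn. Below, $z$ ranges over a fixed bounded subset of $\R^m$.

\begin{lemma}\label{lem:poisson}
Under Assumption~\ref{A3}, there are $g_\theta,u_\theta:\R^d\to\R^m$, with $u_\theta\in W^{2,p}_{loc}$ for all $p<\infty$, such that
\[
g_\theta+\mathsf K_\theta g_\theta=\varphi,\qquad-\mathcal L_\theta u_\theta=g_\theta-\mu_\theta(g_\theta),\qquad\mu_\theta(u_\theta)=0 .
\]
In the norm $|\cdot|_*$, the functions $g_\theta,u_\theta,\na u_\theta$ are $O(1)$, and their increments between $\theta$ and $\theta+z$ are $O(|z|)$. Moreover, uniformly over $|f|\le(1+|x|)^2$,
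\begin{equation}\label{eq:response}
(\mu_{\theta+z}-\mu_\theta)(f)=z\cdot\Cov_{\mu_\theta}(f,g_\theta)+O(|z|^2).
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_\theta$ and $\psi=\theta+z$. For bounded centred $g$, apply the second line of~\eqref{eq:tan} to $(1+tg)\mu$ and $\mu$. Their distance $\cW_2$ is at most of order $t$ by Talagrand's inequality. Using~\eqref{eq:taylor} and letting $t\to0$ gives $\mu(g\mathsf K_\theta g)\ge-2\eta\mu(g^2)$. So $I+\mathsf K_\theta\ge1-2\eta$ on $L^2(\mu)$ modulo constants. Since $|\mathsf K_\theta g|_*\le\Lambda\|g-\mu(g)\|_{L^2(\mu)}$, the operator $I+\mathsf K_\theta$ is invertible for $|\cdot|_*$, with an inverse of norm $O(1)$. This defines $g_\theta$.

We have $\mu_\psi\propto e^w\mu$, where $w=z\cdot\varphi-U_{\mu_\psi}+U_\mu$. By~\eqref{eq:lip}, $|w|_*+\|\na w\|_\infty=O(|z|)$. For $|z|\le1/\Lambda$, expanding the exponential gives $(\mu_\psi-\mu)(f)=\Cov_\mu(f,w)+O(|z|^2)$. With~\eqref{eq:taylor}, this implies $|w+\mathsf K_\theta w-z\cdot\varphi|_*=O(|z|^2)$. Hence $|w-z\cdot g_\theta|_*=O(|z|^2)$, which proves~\eqref{eq:response}. For $|z|\ge1/\Lambda$, \eqref{eq:response} follows from the moment bounds. By~\eqref{eq:response} and Assumption~\ref{A3}, $\mathsf K_\psi-\mathsf K_\theta$ has norm $O(|z|)$, and so $|g_\psi-g_\theta|_*=O(|z|)$.

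Let $P_t$ be the semigroup of $\mathcal L_\theta$, and let $|f|_*\le1$ and $\mu(f)=0$. For $t\le1$, Assumption~\ref{A1} and Grönwall's lemma give $P_t(|\cdot|^2)(x)\le\Lambda(1+|x|^2)$. For $t\ge1$, \eqref{eq:harnack} and the LSI give $\cH(\delta_xP_t|\mu)\le\Lambda e^{-t/\Lambda}(1+|x|^2)$. The weighted Pinsker inequality, followed by the gradient bound over a time $\min(t,1)$, yields
\[
|P_tf|_*\le\Lambda e^{-t/\Lambda},\qquad|\na P_tf|_*\le\Lambda(1+t^{-1/2})e^{-t/\Lambda}.
\]
So $u=\int_0^\infty P_tf\,\dd t$ solves $-\mathcal L_\theta u=f$, with $|u|_*+|\na u|_*\le\Lambda$. It belongs to $W^{2,p}_{loc}$ by elliptic regularity. Integration by parts shows that solutions with this growth are unique up to a constant. This defines $u_\theta$. Finally,
\[
-\mathcal L_\theta(u_\psi-u_\theta)=g_\psi-g_\theta+\na w\cdot\na u_\psi+\text{const},\qquad\mu(u_\psi-u_\theta)=(\mu-\mu_\psi)(u_\psi)=O(|z|),
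\]
and the same estimate bounds the increments.
\end{proof}

\begin{proposition}\label{prop:corr}
With or without Assumption~\ref{A3}, there is an adapted process $\hat\Theta$ such that
\[
\dd\hat\Theta_t=\big(-\na\omega(\hat\Theta_t)+R_t\big)\dd t+\sqrt{2/\beta}\,\dd B_t+\sigma_t\,\dd(B_t,B^1_t,\dots,B^N_t),
\]
where, with the Hilbert--Schmidt norm for $\sigma_t$,
\[
\sup_{s\in[t,t+1]}|\hat\Theta_s-\Theta_s|=O_p(\err),\qquad R_t=O_p\big(\err+(1+t/\eps)^{-2}\big),\qquad\sigma_t=O_p(\err).
\]
\end{proposition}

\begin{proof}
Without Assumption~\ref{A3}, take $\hat\Theta=\Theta$, $R=\xi$ and $\sigma=0$, and apply Proposition~\ref{prop:track}.

Under Assumption~\ref{A3}, let $\chi_h$ be a smooth even mollifier on $\R^m$ at scale $\sqrt h$, supported in $\{|z|\le\sqrt h\}$. Set
\[
\hat u(\theta,x)=\int\chi_h(z)u_{\theta+z}(x)\dd z,\qquad\hat\Theta_t=\Theta_t+\eps\,\pi_t(\hat u(\Theta_t,\cdot)).
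\]
Write $\pi=\pi_t$, $\theta=\Theta_t$ and $\mathcal A=\Delta-\na(U_\pi-\theta\cdot\varphi)\cdot\na$. The Itô--Krylov formula, applied to each $(\Theta,X^i)$, gives
\begin{align*}
\dd\hat\Theta_t={}&\Big(-\na\omega(\theta)+\xi_t+\pi(\mathcal A\hat u)+\eps\,\pi(\na_\theta\hat u)b_t+\frac\eps\beta\pi(\Delta_\theta\hat u)\Big)\dd t\\
&+\sqrt{2/\beta}\,\big(I+\eps\,\pi(\na_\theta\hat u)\big)\dd B_t+\frac{\sqrt{2\eps}}N\sum_i\na_x\hat u(\theta,X^i_t)\dd B^i_t .
\end{align*}
The norms $|\cdot|_*$ of $\hat u$, $\na_\theta\hat u$ and $\na_x\hat u$ are at most $\Lambda$. Since $\eps+\sqrt{\eps/N}\le2h$, Lemma~\ref{lem:mom} gives the bounds on $\hat\Theta-\Theta$ and $\sigma$, as well as $\eps\,\pi(\na_\theta\hat u)b_t=O_p(h)$. By~\eqref{eq:lip}, $\na\omega(\hat\Theta_t)-\na\omega(\theta)=O_p(h)$. It remains to show that $\eps\,\pi(\Delta_\theta\hat u)$ and $\xi_t+\pi(\mathcal A\hat u)$ are $O_p(s_t^2)$.

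Let $\psi=\theta+z$ with $|z|\le\sqrt h$ deterministic. All bounds below are uniform in $z$, and $\mathrm{lin}(z)$ denotes a random linear function of $z$. By Lemma~\ref{lem:poisson} and Proposition~\ref{prop:track},
\[
\pi(u_\psi)-\pi(u_\theta)=(\pi-\mu_\psi)(u_\psi-u_\theta)-(\mu_\psi-\mu_\theta)(u_\theta)=\mathrm{lin}(z)+O_p(\sqrt h\,s_t).
\]
Integration against $\Delta\chi_h$ kills affine functions, and $\int|\Delta\chi_h|\le C/h$. As $\eps\le h$, we obtain $\eps\,\pi(\Delta_\theta\hat u)=O_p(s_t^2)$.

Next,
\[
\pi(\mathcal Au_\psi)=-(\pi-\mu_\psi)(g_\psi)-\pi\big(\na u_\psi\cdot\na(z\cdot\varphi)\big)-\pi\big(\na u_\psi\cdot\na(U_\pi-U_{\mu_\psi})\big).
\]
The middle term is $\mathrm{lin}(z)+O_p(h)$. For the last one, set $k(x,y)=\na u_\psi(x)\cdot\na_xK_{\mu_\psi}(x,y)$. Integration by parts gives $\mu_\psi(k(\cdot,y))=\mathsf K_\psi g_\psi(y)$. Hence, by~\eqref{eq:taylor},
\[
\pi\big(\na u_\psi\cdot\na(U_\pi-U_{\mu_\psi})\big)=(\pi-\mu_\psi)(\mathsf K_\psi g_\psi)+(\pi-\mu_\psi)^{\otimes2}(k)+O_p(s_t^2).
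\]
Indeed, the Taylor remainder vanishes in the pairwise case, and otherwise $\cW_2^2(\pi,\mu_\psi)=O_p(s_t^2)$. The quadratic term is also $O_p(s_t^2)$: write $\pi-\mu_\psi=(\pi-\mu_\theta)-(\mu_\psi-\mu_\theta)$, and use Proposition~\ref{prop:track} and~\eqref{eq:response}. Since $g_\psi+\mathsf K_\psi g_\psi=\varphi$, a last use of~\eqref{eq:response} gives
\[
\pi(\mathcal Au_\psi)=-(\pi-\mu_\psi)(\varphi)+\mathrm{lin}(z)+O_p(s_t^2)=-\xi_t+\mathrm{lin}(z)+O_p(s_t^2).
\]
The linear term disappears upon integration against the even function $\chi_h$.
\end{proof}

\subsection{Conclusion of the proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By Proposition~\ref{prop:corr}, \eqref{eq:lip} and the Burkholder--Davis--Gundy inequality,
\[
\Theta_t-\Theta^0_t=-\int_0^t\big(\na\omega(\Theta_s)-\na\omega(\Theta^0_s)\big)\dd s+E_t,\qquad\sup_{t\le T}|E_t|=O_p(\err).
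\]
Here we used $\int_0^\infty(1+t/\eps)^{-2}\dd t=\eps$. By~\eqref{eq:lip} and Grönwall's lemma,
\[
\sup_{t\le T}|\Theta_t-\Theta^0_t|\le\sup_{t\le T}|E_t|\,\exp\Big(C\int_0^T(1+|\Theta_s|)\dd s\Big).
\]
The exponential is $O_p(1)$ by Lemma~\ref{lem:mom}, which proves~\eqref{eq:strong}. Proposition~\ref{prop:track} and~\eqref{eq:lip} then give~\eqref{eq:W2}.

For $N=\infty$ we use the synchronous coupling of \cite[Theorem~1]{LM}. Let $(\pi^\infty,\Theta^\infty)$ be the solution. Let $Y^i$ be the particles driven by it and by the $B^i$, with i.i.d.\ initial positions of law $\pi_0^\infty$. Start the $N$-particle system from the same positions. By Assumption~\ref{A1}, $\Delta_t=|\Theta_t-\Theta^\infty_t|^2+|\bX_t-\bY_t|^2/N$ satisfies
\[
\partial_t\Delta_t\le C_\eps(1+|\Theta^\infty_t|)\big(\Delta_t+\cW_2^2(\pi_{\bY_t},\pi^\infty_t)\big).
\]
By the law of large numbers given $B$, $(\pi_t,\Theta_t)\to(\pi^\infty_t,\Theta^\infty_t)$ in probability, locally uniformly in time for $\Theta$. Our estimates hold conditionally on $\{M_0\le R_0+1\}$, whose probability tends to one. They pass to the limit by Fatou's lemma and uniform integrability. The same argument applies to Theorem~\ref{thm:uniform}.
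\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $M_0=0$ in~\eqref{eq:drift}, and let $\eps\to0$ and $N\to\infty$. This gives $\E|\Theta^0_t|^2\le Ce^{-ct}|\Theta_0|^2+C$. The diffusion $\Theta^0$ is elliptic, so by Harris' theorem~\cite{HM} it has a unique invariant probability measure and is geometrically ergodic. Since $e^{-\beta\omega}\dd\theta$ is invariant and the process is Harris recurrent, this probability measure is $\nu_\beta$. Thus, for continuous $f$ with $|f|\le1+|\theta|$, the function $v_s(\theta)=\E_\theta f(\Theta^0_s)$ satisfies
\begin{equation}\label{eq:harris}
|v_s(\theta)-\nu_\beta(f)|\le Ce^{-cs}(1+|\theta|^2).
\end{equation}
Write $\bar s=\min(s,1)$. Apply the interior Schauder estimate on the backward parabolic cylinder of radius $\varrho=\frac12\sqrt{\bar s}/(1+|\theta|)$ at $(s,\theta)$. By~\eqref{eq:lip}, the rescaled drift is bounded and Lipschitz, uniformly in $(s,\theta)$. So $\varrho|\na v_s|+\varrho^2|\na^2v_s|$ is at most $C$ times the oscillation of $v$ on the cylinder. This gives
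\begin{equation}\label{eq:grad0}
|\na v_s(\theta)|\le Ce^{-cs}\bar s^{-1/2}(1+|\theta|)^3 .
\end{equation}
If $f$ is also $1$-Lipschitz, the oscillation is at most $C(1+|\theta|)\sqrt s$ for $s\le1$, and therefore
\[
|\na v_s(\theta)|+\bar s^{1/2}|\na^2v_s(\theta)|\le Ce^{-cs}(1+|\theta|)^4 .
\]
For such $f$, apply Itô's formula to $v_{t-s}(\hat\Theta_s)$. By Proposition~\ref{prop:corr} and Hölder's inequality,
\[
|\E f(\hat\Theta_t)-v_t(\hat\Theta_0)|\le C\int_0^te^{-c(t-s)}\Big(\err+\frac{\err}{\sqrt{t-s}}+(1+s/\eps)^{-2}\Big)\dd s\le C\err .
\]
Replacing $\hat\Theta$ by $\Theta$ at both ends costs $C\err$. Kantorovich duality and~\eqref{eq:harris} give the two bounds in $\cW_1$.

The uniform bound on $\cW_2(\pi_t,\mu_{\Theta_t})$ is in Proposition~\ref{prop:track}. It reduces~\eqref{eq:sampling} to an estimate for $f(\theta)=\Phi(\mu_\theta)-\Phi(\mu_0)$, which is continuous with $|f|\le C|\theta|$ by~\eqref{eq:lip}. Itô's formula for $v_{t-s}(\Theta_s)$, \eqref{eq:grad0} and $\xi_s=O_p(s_s)$ give
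\[
|\E f(\Theta_t)-v_t(\Theta_0)|\le C\int_0^te^{-c(t-s)}\Big(1+\frac1{\sqrt{t-s}}\Big)\big(\sqrt h+(1+s/\eps)^{-2}\big)\dd s\le C\sqrt h .
\]
Together with~\eqref{eq:harris}, this proves~\eqref{eq:sampling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
Let $\mathcal V_t=M_t+|\Theta_t|^2$. By~\eqref{eq:drift}, there are $T_0,C_1\ge1$ with $\E\mathcal V_{T_0}\le\mathcal V_0/2+C_1$. The return times to $\{\mathcal V\le4C_1\}$ of the chain sampled at multiples of $T_0$ have geometric tails, uniformly in $N$ and $\eps$. For the tail bounds, it is then enough to bound from below the probability of being in the target at time $T_0$, starting from this set.

Fix a ball $\mathcal O\subset\R^m$, and let $\QQ$ be the law on $[0,T_0]$ of the system in which $\Theta$ has no drift. Then $\QQ(\Theta_{T_0}\in\mathcal O)\ge c$. By~\eqref{eq:M}, $\cH(\QQ|\PP)=\frac\beta4\E_\QQ\int_0^{T_0}|b_s|^2\dd s\le C$. The inequality $\QQ(E)\ln(1/\PP(E))\le\cH(\QQ|\PP)+\ln2$ gives $\PP(\Theta_{T_0}\in\mathcal O)\ge c'>0$. For $\tau$, take $\mathcal O\subset\mathcal D$. For $\tau_*$, take $\mathcal O$ on which $\cW_2(\mu_\theta,\mu_{\theta_*})\le\delta/2$. By~\eqref{eq:W2}, $\PP(\cW_2(\pi_{T_0},\mu_{\Theta_{T_0}})>\delta/2)\le c'/2$ when $\eps+r_N$ is small. This proves both tail bounds.

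For the mean, we may assume $\Theta_0\notin\mathcal D$. The same argument for $\Theta^0$ shows that $v(\theta)=\E_\theta\tau^0\le C(1+|\theta|^2)$. This function vanishes on $\partial\mathcal D$ and solves $\mathcal L^0v=-1$ outside $\mathcal D$, where $\mathcal L^0$ is the generator of $\Theta^0$. By Schauder estimates it is $\mathcal C^2$ up to the boundary, with derivatives of polynomial growth. Under Assumption~\ref{A3} it is $\mathcal C^3$, because $\na^2\omega=I-\Cov_{\mu_\theta}(\varphi,g_\theta)$ is locally Lipschitz.

Extend $v$ from $\mathcal D^c$ to $\R^m$ with this regularity. For $t<\tau$ we then have $|\mathcal L^0v(\hat\Theta_t)+1|\le C|\hat\Theta_t-\Theta_t|$; recall that $\hat\Theta=\Theta$ without Assumption~\ref{A3}. Itô's formula and Proposition~\ref{prop:corr} give
\[
|\E v(\hat\Theta_\tau)-v(\hat\Theta_0)+\E\tau|\le C\int_0^\infty\PP(\tau>t)^{1/2}\big(\err+(1+t/\eps)^{-2}\big)\dd t\le C\err .
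\]
Summing over the events $\{n\le\tau<n+1\}$ shows that $\hat\Theta_\tau-\Theta_\tau=O_p(\err)$. Since $v(\Theta_\tau)=0$, we get $|\E v(\hat\Theta_\tau)|\le C\err$. Finally $|v(\hat\Theta_0)-\E\tau^0|\le C\err$.
\end{proof}

\subsection{Lower bounds}

We now prove Theorem~\ref{thm:lower}. In this section $O(\cdot)$ has its usual meaning. Both models start from $\pi_0=\delta_0$ and $\Theta_0=0$, and have the form
\[
\cE_0(\rho)=\tfrac12\rho(|x|^2)+\tfrac12\rho(x)\cdot(A-I)\rho(x)+\alpha\mathcal J(\rho),\qquad\varphi(x)=\tfrac13(Ax)_1,\qquad A=\begin{pmatrix}3&-1\\-1&3\end{pmatrix},
\]
with $\alpha>0$ small. The eigenvalues of $A$ are $2$ and $4$, and $|\na\varphi|^2=10/9<2$. Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} follow directly from these two facts for the choices of $\mathcal J$ below. In both, $D\mathcal J$ vanishes at the Gaussian laws $\mathcal N(\theta e_1/3,I)$. These are therefore the $\mu_\theta$. Hence $\omega'(\theta)=2\theta/3$ and $\E\Theta^0_t=0$.

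Let $Z_t=\pi_t(x)$, $Y_t=Z_t-\Theta_te_1/3$ and $F_t=\pi_t(D\mathcal J(\pi_t,\cdot))$. Then $\xi_t=(AY_t)_1/3$ and, for a Brownian motion $\bar B$ independent of $B$,
\[
\dd Z_t=-\eps^{-1}(AY_t+\alpha F_t)\dd t+\sqrt{2/(N\eps)}\,\dd\bar B_t .
\]
The drift of $\Theta+\eps Z_1/3$ is $-(2\Theta+\alpha F_1)/3$, so
\begin{equation}\label{eq:bias}
\E\Theta_t=-\frac\alpha3\int_0^te^{-2(t-s)/3}\,\E F_{1,s}\,\dd s+O\big(\eps\sup_s|\E Z_{1,s}|\big).
\end{equation}
Since $b_t$ is bounded in $L^2$, Duhamel's formula also gives
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_t&=Y^G_t-\alpha\int_0^{t/\eps}e^{-Au}F_{t-\eps u}\,\dd u+O_{L^2}(\eps),\\
Y^G_t&=\int_0^te^{-A(t-s)/\eps}\Big(\sqrt{2/(N\eps)}\,\dd\bar B_s-\tfrac13\sqrt{2/\beta}\,e_1\dd B_s\Big).
\end{aligned}
\end{equation}
The variance of $Y^G_t$ is $O(\eps+1/N)$. Because $(e^{-Au})_{21}>0$, that of $Y^G_{2,t}$ is at least $c(\eps+1/N)$ for $t\ge\eps$.

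\subsubsection{The pairwise model}

Take $\mathcal J(\rho)=\rho(f_1)\rho(f_2)$ with $f_1=\tanh x_2$ and $f_2=\tanh x_1\tanh x_2$. Then Assumption~\ref{A2}.2 holds with $\eta=\alpha$, and $F_1=\pi(f_1)\pi(f_3)$ with $f_3=\partial_1f_2$. Here $h=\eps+1/N$.

Mark with a tilde the linear system with $\alpha=0$ and the same noises. The deviations $\gamma^i=\tilde X^i_t-\tilde Z_t$ are independent of $\tilde Z_t$, and the families $(\gamma^i_1)_i$ and $(\gamma^i_2)_i$ are independent. Each family is an i.i.d.\ centred Gaussian sample of variance at most one, minus its empirical mean. The vector $\tilde Z_t$ is centred Gaussian with bounded variance, and $\tilde Z_{2,t}=Y^G_{2,t}+O_{L^2}(\eps)$. As the $f_j$ are bounded, Lipschitz and odd in $x_2$, it follows that $\|\tilde\pi_t(f_j)\|_2\le C\sqrt h$. By independence and Jensen's inequality, for small $h$ and $t\ge\eps$,
\begin{align*}
\E[\tilde\pi_t(f_1)\tilde\pi_t(f_3)]&=\E\big[\cosh^{-2}(\tilde Z_{1,t}+\gamma^1_1)\,\tilde\pi_t(f_1)^2\big]\\
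&\ge c\,\E\big[\mathbf 1_{|\tilde Z_{1,t}|\le C}\min(\tilde Z_{2,t}^2,1)\big]\ge c'h .
\end{align*}

Let $\mathsf f=\sup_t\sum_j\|\pi_t(f_j)\|_2$. The perturbing force has $L^2$ norm at most $C\alpha\mathsf f$. Duhamel's formula gives
\[
\sup_t\|Z_t-\tilde Z_t\|_2\le\tfrac12|\na\varphi|\sup_t\|\Theta_t-\tilde\Theta_t\|_2+C\alpha\mathsf f,\qquad\sup_t\|\Theta_t-\tilde\Theta_t\|_2\le|\na\varphi|\sup_t\|Z_t-\tilde Z_t\|_2 .
\]
Since $|\na\varphi|^2<2$, both are at most $C\alpha\mathsf f$, and then so is $\|X^i_t-\tilde X^i_t\|_2$. Thus $\mathsf f\le C\sqrt h+C\alpha\mathsf f$, and $\mathsf f\le C\sqrt h$ for small $\alpha$. Hence $\E F_{1,t}\ge(c'-C\alpha)h$ for $t\ge\eps$, while $\E F_{1,t}=O(h)$ and $\E Z_{1,t}=O(\sqrt h)$ for all $t$.

Fixing $\alpha$ small, \eqref{eq:bias} gives $|\E\Theta_t|\ge ch$ for $t\ge1$ and small $h$. Finally, $\cW_2(\pi_t,\mu_\theta)\ge|Z_{2,t}|$ for every $\theta$, and $\E|Z_{2,t}|\ge(c-C\alpha)\sqrt h$. This proves the first part of Theorem~\ref{thm:lower}.

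\subsubsection{The non-smooth model}

We perturb the energy by corrugations at infinitely many scales, placed alongside the line $\{z_2=0\}$ of equilibrium barycentres. Let $\chi\in\mathcal C_c^\infty(\R\setminus\{0\})$ and $k>0$, to be chosen, and set
\[
j(z)=\chi(z_2)\cos(kz_1),\qquad J(z)=\sum_{n\ge n_0}l_n^2\,j(z/l_n),\qquad l_n=2^{-n^2},\qquad\mathcal J(\rho)=J(\rho(x)).
\]
For large $n_0$ the supports are disjoint. Then $\na J$ is Lipschitz, $|\na J(z)|\le C|z_2|$, and $\cE_0$ is convex for small $\alpha$. We take $N=\infty$ and $\eps=l_n^2$, and let $n\to\infty$.

\emph{Step 1: expansion in $\alpha$.} Here $F_t=\na J(Z_t)$ and $Z_2=Y_2$. So~\eqref{eq:Y} gives $\sup_t(\|Y_t\|_2+\|F_t\|_2)\le Cl_n$ for small $\alpha$. The other scales are negligible, since
\[
|\na J(z)-l_n\na j(z/l_n)|\le C\big(l_{n+1}+z_2^2/l_{n-1}\big).
\]
Set $\zeta=Z/l_n$ and $\zeta^0=(Y^G+\Theta e_1/3)/l_n$. Up to errors that vanish in $L^1$ uniformly in $t$,
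\[
F_t/l_n=\na j(\zeta_t),\qquad\zeta_t=\zeta^0_t-\alpha\int_0^{t/\eps}e^{-Au}\na j(\zeta_{t-\eps u})\dd u .
\]
All derivatives of $j$ are bounded, so
\[
\frac{\E F_{1,t}}{l_n}=\E\,\partial_1j(\zeta^0_t)-\alpha\int_0^{t/\eps}\E\big[\na\partial_1j(\zeta^0_t)\cdot e^{-Au}\na j(\zeta^0_{t-\eps u})\big]\dd u+O(\alpha^2)+o(1),
\]
where the constant in $O(\alpha^2)$ depends only on $j$.

Let $w$ be a two-sided Brownian motion with variance $\varsigma^2=2/(9\beta)$ per unit time. Let $y$ be the stationary solution of $\dd y=-Ay\,\dd u-e_1\dd w$. Let $\phi$ be an independent uniform variable modulo $2\pi/k$, and set $\bar\zeta_u=y_u+(w_u+\phi)e_1$. For fixed $t,u>0$, the pair $(\zeta^0_{t-\eps u},\zeta^0_t)$ converges in law to $(\bar\zeta_0,\bar\zeta_u)$, with first coordinates taken modulo $2\pi/k$.

To see this, fix a large $a>u$. On $[t-2a\eps,t]$, the increments of $\Theta/(3l_n)$ are Brownian up to $O_{L^2}(al_n)$. The Brownian increment over the first half of this interval is independent of all the other increments, and becomes uniform modulo $2\pi/k$ as $a\to\infty$. The increments over the second half determine $Y^G/l_n$ at both times, up to $O_{L^2}(e^{-2(a-u)})$.

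Since $\E\,\partial_1j(\bar\zeta_0)=0$, we obtain for each $t>0$
\[
\limsup_n\big|l_n^{-1}\E F_{1,t}+\alpha\mathsf S\big|\le C\alpha^2,\qquad\mathsf S=\int_0^\infty\E\big[\na\partial_1j(\bar\zeta_u)\cdot e^{-Au}\na j(\bar\zeta_0)\big]\dd u .
\]
If $\mathsf S\ne0$, fix $\alpha$ small. Then~\eqref{eq:bias} and dominated convergence give $|\E\Theta_1|\ge cl_n=c\sqrt\eps$ for large $n$.

\emph{Step 2: choice of $\chi$ and $k$.} Let $\Delta_u=\bar\zeta_{1,u}-\bar\zeta_{1,0}=-\int_0^u(Ay_s)_1\dd s$. Write $\chi_u=\chi(y_{2,u})$, $\chi'_u=\chi'(y_{2,u})$ and $E=e^{-Au}$. Averaging over $\phi$, the integrand of $\mathsf S$ is the expectation of
\[
-\tfrac12\big(k^3E_{11}\chi_u\chi_0+kE_{22}\chi'_u\chi'_0\big)\sin(k\Delta_u)+\tfrac12k^2E_{12}\big(\chi'_u\chi_0-\chi_u\chi'_0\big)\cos(k\Delta_u).
\]
The Gaussian pair $(y_{2,0},y_{2,u})$ is exchangeable, so $\E[\chi'_u\chi_0-\chi_u\chi'_0]=0$. Hence, as $k\to0$,
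\[
\mathsf S=-\tfrac12k^2\mathsf Q(\chi')+O(k^4),\qquad\mathsf Q(f)=\int_0^\infty(e^{-Au})_{22}\,\E\big[f(y_{2,u})f(y_{2,0})\Delta_u\big]\dd u .
\]
The form $\mathsf Q$ is continuous on $L^4(\Law y_{2,0})$. The admissible functions $\chi'$ are dense in this space: the integral of a test function over each half-line can be cancelled by a distant bump, whose norm is negligible. So it suffices to find one $f\in L^4$ with $\mathsf Q(f)\ne0$.

Take $f(x)=1+x$. Odd Gaussian moments vanish, so the expectation in $\mathsf Q(f)$ equals $\E[(y_{2,u}+y_{2,0})\Delta_u]$. The processes $y_\pm=y_1\pm y_2$ are Ornstein--Uhlenbeck processes with rates $2$ and $4$, driven by the same noise. Thus
\[
\E y_+^2=\varsigma^2/4,\qquad\E y_-^2=\varsigma^2/8,\qquad\E y_+y_-=\varsigma^2/6 .
\]
With $y_2=(y_+-y_-)/2$ and $(Ay)_1=y_++2y_-$, we find
\[
\E\big[(y_{2,u}+y_{2,0})\Delta_u\big]=-\varsigma^2\int_0^u\Big(\frac13e^{-2s}-\frac16e^{-4s}\Big)\dd s<0 .
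\]
Since $(e^{-Au})_{22}>0$, $\mathsf Q(f)<0$. We can therefore choose $\chi$, and then $k$, so that $\mathsf S\ne0$. This completes the proof of Theorem~\ref{thm:lower}. \qed

\end{document}
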